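# A short proof of the Frieze–Sorkin theorem on random three-dimensional assignment, with a polylogarithmic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Sorkin gave a linear-time algorithm that, with high probability, finds an axial assignment of cost $n^{-1+o(1)}$ in an $n\times n\times n$ array of independent exponential costs. We give a short, self-contained proof of their theorem over its whole parameter range, using a simpler algorithm. The algorithm is deterministic and never fails. The same proof improves the cost to $O(\log^2 n/n)$.

## 1. Introduction

We call $(i,j,k)\in[n]^3$ the *cell* in *row* $i$, *column* $j$ and *layer* $k$. Thus a row contains $n^2$ cells. A *matching* is a set of cells no two of which share a row, column or layer. An (axial) *assignment* is a matching of size $n$. Given an array $M$, the cost of a matching $T$ is $M(T)=\sum_{e\in T}M(e)$. In a *random instance*, the $n^3$ entries of $M$ are independent $\operatorname{Exp}(1)$ variables.

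Logarithms are natural, and "w.h.p." means with probability tending to 1. Comparing or subtracting two entries takes unit time, so time $O(n^3)$ is linear in the input size.

### Previous results

The optimum of a random instance is at least the sum of the row minima, which is $(1+o(1))/n$ w.h.p. Frankston, Kahn, Narayanan and Park [3] proved that the optimum is $\Theta(1/n)$, but their proof gives no efficient algorithm. The best algorithmic result I know of is the main theorem of Frieze and Sorkin.

**Theorem A** ([5, Theorem 2]). *Fix $0<\varepsilon<1/2$. Let $1\le d\le\varepsilon\log_2\log n$ be an integer, and put $\eta_d=1/(2^{d+1}-1)$. There is an algorithm that, on a random instance, w.h.p. runs in time $O(n^3)$ and returns an assignment of cost $O(2^{4d}\,n^{-1+\eta_d}\log n)$.*

For every permitted $d$, this bound exceeds $1/n$ by a factor of at least $\exp(\frac12\sqrt{\log n})$. Frieze, Pegden and Tkocz [4] also record it as the best known algorithmic bound. I know of no proof other than the original one.

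### What is new

**Theorem 1.** *Let $2\le\ell\le\log n$ be an integer. On every input, the deterministic algorithm of Section 3 returns an assignment $T^*$ in time $O(n^3)$. It builds $T^*$ by $n$ augmentations, each of which inserts at most $\ell$ cells. On a random instance,*

$$\mathbb E\,M(T^*)\le 13\,\ell^2\,n^{-1+1/\ell}
\qquad\text{and}\qquad
\Pr\left(M(T^*)>34\,\ell\,n^{-1+1/\ell}\log n\right)\le\frac1n .$$

Two choices of $\ell$ are of interest.

* Take $\ell=2^{d+1}-1$, which for large $n$ is at most $\log n$ throughout the range of Theorem A. This **proves Theorem A**, with $2^d$ in place of $2^{4d}$.
* Take $\ell=\lfloor\log n\rfloor$. This gives **cost $O(\log^2n/n)$**, in expectation and w.h.p., which is within a factor $O(\log^2n)$ of the optimum.

Frieze and Sorkin state Theorem A for their own algorithm, BDAPTA$(d)$. We replace that algorithm and keep all its guarantees, including the limit of $2^{d+1}-1$ inserted cells per augmentation. Their separate result on planar assignments is not our subject.

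### The idea

In [5], a new cell displaces two old cells, so an augmentation is a binary tree. Its branches must be kept disjoint, and each of its $2^d$ leaves needs its own free column and layer. The proof uses rounds of sprinkling, concentration estimates at every level of the tree, and a "poisoning" procedure. It also needs a different construction once fewer than $2^d$ rows remain.

Here a new cell always uses a *free column*. It therefore evicts only one old cell, the one in its layer, and *the evicted cell gives a column back*. An augmentation is then a path, and the same move works down to the last unmatched row.

When $x$ rows are unmatched, each eviction chooses among about $nx$ cells, so it costs about $1/(nx)$. We explore $s$ alternative paths and finish one of them with a cell whose column and layer are both free. There are about $sx^2$ choices for that cell. Only one path is used, so different paths need not be compatible. Finally, we choose $s$ so small that no row ever has to take part in two searches.

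The greedy start and the plan of augmenting by displacement come from [5]. Short alternating paths were used for the two-dimensional random problem in [1], and breadth-first eviction is familiar from cuckoo hashing [2]. Subtracting minima and using memorylessness is a standard device for random assignment [1, 6]. The proof below uses no result from these papers.

## 2. Queries

The algorithm keeps a working array $W$, initially equal to $M$, and accesses it through one operation.

> **Query** a nonempty set $S$ of cells: find the cell $e\in S$ with the least value $y=W(e)$, subtract $y$ from every entry of $W$ in $S$, and return $e$.

We call $e$ the *answer* and $y$ the *price*. Ties are broken lexicographically.

**Lemma 2.** *Suppose we make a fixed number of queries $S_1,\dots,S_N$, with answers $e_t$ and prices $y_t$. Suppose that each $S_t$ is determined by the earlier answers and contains none of them. Then every answer $e$ satisfies*

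$$M(e)=\sum_{t:\ e\in S_t}y_t. \tag{1}$$

*On a random instance, conditionally on all the answers, the prices are independent, and $y_t$ is exponential with mean $1/|S_t|$.*

*Proof.* When $e$ is returned, $W(e)$ becomes $0$, and it never changes again. This gives (1).

Take $m$ independent $\operatorname{Exp}(1)$ variables. On the event that the $j$th is the least, write it as $y$ and write the others as $y+z_h$. In these coordinates the density is $\exp(-my)\prod_{h\ne j}\exp(-z_h)$. Thus $(j,y)$ has density $\exp(-my)$ on $[m]\times(0,\infty)$, and given $(j,y)$ the excesses $z_h$ are independent $\operatorname{Exp}(1)$ variables.

By induction on $t$, it follows that given the first $t-1$ answers and prices, the entries of $W$ outside $\{e_1,\dots,e_{t-1}\}$ are independent $\operatorname{Exp}(1)$ variables. Under this conditioning $S_t$ is a fixed set of such cells, so $(e_t,y_t)$ has conditional density $\exp(-|S_t|y_t)$.

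The joint density of all answers and prices is therefore $\prod_t\exp(-|S_t|y_t)$. Fixing the answers fixes every $|S_t|$, and the product is then proportional to the density of independent exponentials with these rates. ∎

All remaining work, up to the last step, is deterministic: it holds whichever cell each query returns.

## 3. The algorithm

For a matching $T$, let $J(T)$ and $K(T)$ be its sets of free (unused) columns and layers. For $1\le x\le n/2$, put

$$b_x=\left\lceil (n/x)^{1/\ell}\right\rceil\ge2,
\qquad
s_x=\left\lfloor\frac{(n/x)^{1-1/\ell}}{4\ell}\right\rfloor .$$

Make $\{0,1,\dots,s_x\}$ into a search tree with root $0$ by letting the parent of $v\ge1$ be $\lfloor v/b_x\rfloor$. Each node has at most $b_x$ children. The depth is at most $\ell-1$, because $s_x<b_x^{\ell-1}$.

**Greedy phase.** Start with $T=\emptyset$. For $i=1,\dots,\lceil n/2\rceil$, query $\{i\}\times J(T)\times K(T)$ and add the answer to $T$. At the end of this phase, let the *reserve* $R$ be the set of layers used, and let $g(k)$ denote the greedy cell in layer $k\in R$.

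**Stage $x$**, performed for $x=\lfloor n/2\rfloor,\dots,1$ in turn:

1. Set $T_0=T$ and $i_0=n-x+1$.

2. For $v=1,\dots,s_x$, let $u$ be the parent of $v$, and make the *eviction query*
$$\{i_u\}\times J(T_u)\times R .$$
Let $f_v$ be the answer and $k$ its layer. Set $T_v=T_u-g(k)+f_v$, and let $i_v$ be the row of $g(k)$. Delete $k$ from $R$ permanently.

3. Make the *closing query*
$$\bigcup_{v=0}^{s_x}\ \{i_v\}\times J(T_v)\times K(T_0).$$
If its answer $f$ lies in row $i_w$, set $T=T_w+f$.

The output $T^*$ is the value of $T$ after stage 1.

## 4. Proof of Theorem 1

### Four observations

**(a) Throughout the stages, $|R|\ge n/4$.** Initially $|R|\ge n/2$, and the total number of deletions is

$$\sum_x s_x\le\frac{n^{1-1/\ell}}{4\ell}\int_0^n x^{-1+1/\ell}\,dx=\frac n4 .$$

**(b) The rows $i_v$, over all nodes of all stages, are distinct.** The roots have distinct rows greater than $\lceil n/2\rceil$. The other nodes have the rows of distinct greedy cells, since each layer leaves $R$ at most once. In particular, no row is queried in two different stages.

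**(c) Stage $x$ starts with a matching $T$ on the rows $[n-x]$ that contains $g(k)$ for every $k\in R$.** This holds for the first stage. Suppose it holds for stage $x$. By induction on $v$, each $T_v$ is a matching that

* uses exactly the rows $[n-x+1]\setminus\{i_v\}$,
* uses the same layers as $T_0$, and
* contains $g(k)$ for every $k$ still in $R$.

Indeed, the row and column of $f_v$ are free in $T_u$, and its layer is freed by removing $g(k)$.

The row, column and layer of $f$ are thus all free in $T_w$. Hence $T_w+f$ is a matching on the rows $[n-x+1]$, and it has the property required for the next stage.

It follows that $T^*$ is an assignment, and that a layer used by $T$ never becomes free again. The cells inserted in a stage are $f$ and the cells $f_v$ along the path from the root to $w$. There are at most $\ell$ of them.

**(d) No query contains an earlier answer.** The greedy queries lie in different rows. Now consider a query of stage $x$, and an earlier answer $e$ in one of its rows $i_v$. By (b), $e$ is either the greedy cell of row $i_v$ or the answer to an eviction query of this stage. In both cases the layer of $e$ has already been deleted from $R$. Such a layer lies in neither $R$ nor $K(T_0)$, so $e$ is not in the query.

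### Running time

By (b), there are at most $n$ nodes over all stages. Each node accounts for at most one eviction query, of size at most $n^2$, and for at most $n^2$ cells of a closing query. Storing its matching $T_v$ takes time $O(n)$. Each greedy step takes time $O(n^2)$. The total is $O(n^3)$.

### Cost

Call a query *charged* if it contains a cell of $T^*$.

**Claim.** *Every query contains at most one cell of $T^*$. At most $(\ell-1)b_x$ eviction queries of stage $x$ are charged.*

*Proof.* A greedy or eviction query lies in a single row, so it contains at most one cell of $T^*$.

Suppose that $e\in T^*$ lies in a query $S$ of stage $x$. Every cell of $T^*$ is an answer. By (d), $e$ answers $S$ or a later query, and by (b) that query also belongs to stage $x$. If $S$ is the closing query, then $e$ must be its answer. This completes the proof of the first assertion.

If $S$ is an eviction query, then the layer of $e$ is not in $K(T_0)$, so $e=f_v$ for some $v$. Since $e\in T^*$, the node $v$ lies on the path from the root to $w$. So $S$ lies in row $i_u$ for one of the at most $\ell-1$ proper ancestors $u$ of $w$. Each such row receives at most $b_x$ eviction queries. ∎

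The algorithm makes exactly $n+\sum_xs_x$ queries, each determined by the earlier answers. By (d), Lemma 2 applies. Condition on all the answers, which fixes $T^*$ and the set of charged queries. By (1) and the Claim,

$$M(T^*)=\sum_{t\text{ charged}}y_t ,$$

which is a sum of independent exponentials with means $\mu_t=1/|S_t|$.

Put $\theta=n^{-1+1/\ell}$. In stage $x$ we have $|J(T_v)|=|K(T_0)|=x$. The three kinds of query contribute to $\sum_{t\text{ charged}}\mu_t$ as follows.

* There are at most $n$ greedy queries, each of size at least $n^2/4$. They contribute at most $4/n\le4\theta$.

* By (a), an eviction query of stage $x$ has size at least $nx/4$. Since $b_x\le2(n/x)^{1/\ell}$, the charged ones contribute at most
$$(\ell-1)\,b_x\cdot\frac4{nx}\le 8(\ell-1)\,\theta\,x^{-1-1/\ell}.$$

* By (b), the closing query of stage $x$ has size $(s_x+1)x^2$. It contributes at most
$$\frac1{(s_x+1)x^2}\le4\ell\,\theta\,x^{-1-1/\ell}.$$

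Since $\sum_{x\ge1}x^{-1-1/\ell}\le\ell+1$, we obtain

$$\sum_{t\text{ charged}}\mu_t\le\bigl(4+(12\ell-8)(\ell+1)\bigr)\theta
=\bigl(13\ell^2-(\ell-2)^2\bigr)\theta\le13\ell^2\theta. \tag{2}$$

This holds for every sequence of answers, so $\mathbb E\,M(T^*)\le13\ell^2\theta$. Markov's inequality now already gives Theorem A.

For the tail bound, the same estimates show that every $\mu_t\le4\ell\theta$. Put $\lambda=1/(8\ell\theta)$, so that $\lambda\mu_t\le1/2$. We use $(1-z)^{-1}\le\exp(2z)$ for $0\le z\le1/2$, together with (2), to get

$$\mathbb E\bigl[\exp(\lambda M(T^*))\bigm|\text{answers}\bigr]
=\prod_{t\text{ charged}}\frac1{1-\lambda\mu_t}
\le\exp(13\ell/4)\le n^{13/4}.$$

By Markov's inequality,

$$\Pr\bigl(M(T^*)>34\,\ell\,\theta\log n\bigr)\le n^{13/4}\cdot n^{-17/4}=\frac1n .$$

This proves Theorem 1. ∎
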